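\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{introremark}{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\title[An elementary proof for thin planar networks]{An elementary proof of the P\'olya inequalities on thin planar networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu and Zhang proved that all sufficiently thin neighborhoods of a
polygonal graph in the plane satisfy the strict Dirichlet and Neumann
P\'olya inequalities at every index. Their argument relies on Seeley's
sharp remainder estimate in Weyl's law. We give a short proof that does
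not. The neighborhood is cut into rectangles, right triangles and
circular sectors, and the eigenvalues of each piece are counted directly.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

We prove by elementary means that a thin neighborhood of a finite planar
graph, with any number of branches and cycles, satisfies both of
P\'olya's inequalities.

For a bounded Lipschitz domain $\Omega\subset\R^2$ of area $|\Omega|$,
let $\lambda_1\leq\lambda_2\leq\cdots$ be the Dirichlet eigenvalues and
$0=\mu_0\leq\mu_1\leq\cdots$ the Neumann eigenvalues of the Laplacian.
P\'olya conjectured that
\[
 |\Omega|\mu_k(\Omega)\leq4\pi k\leq|\Omega|\lambda_k(\Omega)
 \qquad(k\geq1).
\]
The case of tiling domains is due to P\'olya~\cite{polya} and
Kellner~\cite{kellner}, and that of disks and sectors to Filonov,
Levitin, Polterovich and Sher~\cite{flps}. Two recent preprints of Tang
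and Wang~\cite{twD,twN} treat simply connected domains, by following the
eigenphases of a unitary transport along the boundary. They apply to
thin neighborhoods of trees, but not to graphs with cycles.

Another line of work plays a long boundary against a fixed error. He
and Wang~\cite{hewang} did this for thin products, Jiang and
Lin~\cite{jianglin} for strip-tiling domains with holes, and Liu and
Zhang~\cite{lz} for networks. To state the last result, call
$\Gamma\subset\R^2$ a \emph{polygonal graph} if it is a nonempty finite
union of closed segments of positive length, any two of which are
disjoint or meet in just a common endpoint. Put
\[
 \Omega_\varepsilon=\{x\in\R^2:\dist(x,\Gamma)<\varepsilon\}.
\]

\begin{theorem}[{Liu and Zhang~\cite[Theorem~1.1]{lz}}]\label{thm:graph}
Let $\Gamma$ be a connected polygonal graph. There is
$\varepsilon_0(\Gamma)>0$ such that
\[
 |\Omega_\varepsilon|\mu_k(\Omega_\varepsilon)<4\pi k
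 <|\Omega_\varepsilon|\lambda_k(\Omega_\varepsilon)
\]
whenever $0<\varepsilon<\varepsilon_0(\Gamma)$ and $k\geq1$.
\end{theorem}

Let us recall where the difficulty lies. In \cite{lz} the domain is cut
into long strips and rescaled copies of fixed junctions. At energy $E$
the strips improve on the Weyl term by a multiple of $\sqrt E$, and this
gain must pay for the junctions at all energies. Courant's variational
remainder $O(\sqrt E\log E)$~\cite{courant} is therefore not enough,
however small $\varepsilon$ may be. Liu and Zhang remove the logarithm by
invoking Seeley's estimate~\cite{seeley1,seeley2} for piecewise smooth
domains, which rests on an analysis of the wave equation near the
boundary.

We keep their strips and their use of bracketing, but we cut the
junctions further, into right triangles and circular sectors. Two
copies of a right triangle form a rectangle, and the low eigenfunctions
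of the rectangle restrict to the diagonal as trigonometric polynomials
of degree $O(\sqrt E)$. For this reason, cutting along the diagonal
costs only $O(\sqrt E)$ linear conditions. A sector needs a single
Sturm comparison.

The rest of the argument also becomes shorter. One integral identity
replaces the numerical estimates for quarter-circle sums in
\cite[Section~3]{lz}, including the one taken there from
\cite{hjlw}; see also \cite[Lemma~2.1]{jianglin}. The one-dimensional
Poincar\'e inequality replaces the mixed eigenvalue problems on the
junctions, and no general theory of assemblies is needed.

\begin{introremark}
The remainder bounds for the pieces are not new as statements. For
polygons, the removal of the logarithm goes back to Bailey and
Brownell~\cite{bb} and Fedosov~\cite{fedosov}; for the disk see
Kuznetsov and Fedosov~\cite{kf}. We have not found our argument for
triangles in the literature. The argument for sectors is of a known
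kind: Sturm comparison is applied to Bessel zeros in
\cite{hethcote,flpsbessel}, and bounds like Lemma~\ref{lem:bessel}
underlie \cite{flps}. None of these results is assumed below. We do not
address the further theorems of \cite{lz} on smooth approximation and on
rectangular frames.
\end{introremark}

Section~\ref{sec:preliminaries} fixes notation and lists the classical
facts we use. Rectangles are counted in Section~\ref{sec:rectangles},
and triangles and sectors in Section~\ref{sec:pieces}.
Theorem~\ref{thm:graph} is proved in Section~\ref{sec:graph}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Counting functions}
All functions are real, and $\|\cdot\|$ is the $L^2$ norm. For a bounded
open set $U$ with given boundary conditions, and for $\kappa>0$, put
\[
 N_U(\kappa)=\#\{\text{eigenvalues}\leq\kappa^2\},\qquad
 W_U(\kappa)=\frac{|U|\kappa^2}{4\pi},
\]
counting multiplicities. The superscripts $D$ and $N$ refer to pure
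Dirichlet and pure Neumann conditions. Estimates written with
$O(1+\kappa)$ hold for all $\kappa>0$.

We use the min--max principle in the following form. If
$\|\nabla u\|\leq\kappa\|u\|$ on a $d$-dimensional subspace of the form
domain, then $N_U(\kappa)\geq d$. If $\|\nabla u\|>\kappa\|u\|$ for all
nonzero $u$ in the form domain that satisfy $d$ given linear conditions,
then $N_U(\kappa)\leq d$. In particular, enlarging the form domain cannot
decrease $N_U$.

\subsection{Two classical facts}
The first is Sturm's comparison theorem. If $y''+qy=0$ and
$z''+\tilde qz=0$ on a compact interval, with continuous
$q\geq\tilde q$, and if $z\not\equiv0$ vanishes at both endpoints, then
$y$ has a zero in that interval.

The second concerns the $n$th positive zero $j_{\nu,n}$ of the Bessel
function $J_\nu$. For fixed $\nu\geq0$, the leading term of McMahon's
expansion~\cite[\S15.53]{watson} is
\begin{equation}\label{eq:mcmahon}
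 j_{\nu,n}=\Bigl(n+\frac\nu2-\frac14\Bigr)\pi+o(1)\qquad(n\to\infty).
\end{equation}
No uniformity in $\nu$ is required.

\section{Quarter-circle sums and rectangles}\label{sec:rectangles}

For $\rho>0$ define
\[
 \delta_D(\rho)=\frac{\pi\rho^2}4-\sum_{1\leq n\leq\rho}\sqrt{\rho^2-n^2},
 \qquad
 \delta_N(\rho)=\sum_{0\leq n\leq\rho}\sqrt{\rho^2-n^2}-\frac{\pi\rho^2}4.
\]

\begin{lemma}\label{lem:sums}
We have $\delta_D(\rho)\geq\frac1{24}\min\{\rho,\rho^2\}$ and
$\delta_N(\rho)\geq\frac1{24}\rho$.
\end{lemma}

\begin{proof}
Let $g(y)=y/\sqrt{\rho^2-y^2}$, so that $g(y)\geq y/\rho$ on $(0,\rho)$.
Since $\sqrt{\rho^2-n^2}=\int_n^\rho g$ and
$\pi\rho^2/4=\int_0^\rho yg(y)\,dy$, we have
\[
 \delta_D=\int_0^\rho\{y\}\,g(y)\,dy,\qquad
 \delta_N=\int_0^\rho(1-\{y\})\,g(y)\,dy,
\]
where $\{y\}$ is the fractional part. For $\rho\leq1$ this gives
$\delta_D\geq\rho^2/3$ and $\delta_N\geq\rho/6$. On $[j,j+1]$, both
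$y\{y\}$ and $y(1-\{y\})$ have integral at least $(2j+1)/6$. So for
$\rho>1$ both quantities are at least
$\lfloor\rho\rfloor^2/(6\rho)\geq\rho/24$.
\end{proof}

In the rectangle $R=(0,\ell)\times(0,w)$, we call the two sides of
length $\ell$ the \emph{walls} and the other two the \emph{ends}.

\begin{lemma}\label{lem:rectangle}
Let $\rho=w\kappa/\pi$. Whether both ends carry the Dirichlet condition
or both carry the Neumann condition,
\begin{align*}
 \bigl|N_R(\kappa)-W_R(\kappa)+\tfrac\ell w\,\delta_D(\rho)\bigr|
 &\leq1+\rho&&\text{for Dirichlet walls},\\
 \bigl|N_R(\kappa)-W_R(\kappa)-\tfrac\ell w\,\delta_N(\rho)\bigr|
 &\leq1+\rho&&\text{for Neumann walls}.
\end{align*}
In particular, $N_R=W_R+O(1+\kappa)$ for a fixed rectangle.
\end{lemma}

\begin{proof}
The eigenvalues are $\pi^2(m^2/\ell^2+n^2/w^2)$. The index $n$ starts
from $1$ for Dirichlet walls and from $0$ for Neumann walls, and $m$
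depends on the ends in the same way. For each $n\leq\rho$, the number of
$m$ giving an eigenvalue at most $\kappa^2$ is within $1$ of
$(\ell/w)\sqrt{\rho^2-n^2}$. Sum over $n$ and use
$W_R=(\ell/w)\pi\rho^2/4$. The last assertion holds because $\delta_D$
and $\delta_N$ are positive with sum $\rho$.
\end{proof}

\section{Right triangles and sectors}\label{sec:pieces}

\subsection{Cutting a rectangle along its diagonal}
If a rectangle $Q$ is cut into two copies of a triangle $T$, bracketing
gives $2N_T^D\leq N_Q^D$ and $2N_T^N\geq N_Q^N$, as in P\'olya's tiling
argument. We need the reverse inequalities, up to $O(1+\kappa)$.

\begin{lemma}\label{lem:triangle}
For a fixed right triangle $T$, both $N_T^D$ and $N_T^N$ equal
$W_T+O(1+\kappa)$.
\end{lemma}

\begin{proof}
Let the legs be $\pi a$ and $\pi b$, and put
\[
 Q=(0,\pi a)\times(0,\pi b),\qquad
 \Sigma=\{(a\theta,b\theta):0<\theta<\pi\}.
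\]
Then $Q\setminus\Sigma$ consists of two copies of $T$. Let
$K=\lceil\Lambda\kappa\rceil$, where $\Lambda\geq\max\{a,b\}$ depends
only on $T$ and is fixed in Step~2. Thus $m^2/a^2+n^2/b^2\leq\kappa^2$
implies $m,n\leq K$. We shall prove
\begin{equation}\label{eq:triangle}
 2N_T^D\geq N_Q^D-(2K+1),\qquad 2N_T^N\leq N_Q^N+6K.
\end{equation}
Since $N_T^D\leq N_T^N$, the result then follows from
Lemma~\ref{lem:rectangle}.

\smallskip
\noindent\emph{Step 1: the Dirichlet bound.}
Consider the span of the eigenfunctions $\sin(mx/a)\sin(ny/b)$ with
eigenvalue at most $\kappa^2$. On $\Sigma$, its elements are linear
combinations of $\cos j\theta$, $0\leq j\leq2K$. Those that vanish on
$\Sigma$ therefore form a subspace of dimension at least
$N_Q^D-(2K+1)$. They lie in $H_0^1(Q\setminus\Sigma)$ and satisfy
$\|\nabla u\|\leq\kappa\|u\|$. This proves the first bound in
\eqref{eq:triangle}.

\smallskip
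\noindent\emph{Step 2: a Poincar\'e inequality on the cut rectangle.}
Let $P$ be the orthogonal projection of $L^2(Q)$ onto the span
$\mathcal P$ of the Neumann eigenfunctions $\cos(mx/a)\cos(ny/b)$ with
$0\leq m,n\leq K$. In this step $C$ denotes constants depending only on
$T$. The omitted eigenvalues exceed $K^2/\max\{a,b\}^2$, so
\begin{equation}\label{eq:tail}
 \|(1-P)f\|\leq CK^{-1}\|\nabla f\|\qquad(f\in H^1(Q)).
\end{equation}
Put $\chi=\min\{1,\frac K\pi|\frac xa-\frac yb|\}$. The band
$B=\{\chi<1\}\subset Q$ is tiled by $4K-2$ copies of $K^{-1}T$, each
lying on one side of $\Sigma$ (Figure~\ref{fig:band}). Call them the
\emph{cells}.

Suppose that $h\in H^1(Q\setminus\Sigma)$ satisfies $Ph=0$ and has mean
zero on every cell. The rescaled Poincar\'e inequality for $T$ gives
$\|h\|_{L^2(B)}\leq CK^{-1}\|\nabla h\|$. As $\chi$ vanishes on $\Sigma$,
the product $\chi h$ belongs to $H^1(Q)$, and
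\[
 \|\nabla(\chi h)\|\leq\|\nabla h\|+CK\|h\|_{L^2(B)}\leq C\|\nabla h\|.
\]
Applying \eqref{eq:tail} to $\chi h$, we obtain
\begin{equation}\label{eq:poincare}
 \|h\|=\|(1-P)h\|\leq\|(1-P)(\chi h)\|+\|h\|_{L^2(B)}
 \leq C_TK^{-1}\|\nabla h\|,
\end{equation}
with $C_T$ depending only on $T$. Fix $\Lambda>\max\{a,b,C_T\}$.

\smallskip
\noindent\emph{Step 3: the Neumann bound.}
For $u\in H^1(Q\setminus\Sigma)$, let $[u]$ be the difference of its two
traces on $\Sigma$, and let $h=u-Pu$. Impose the following linear
conditions on $u$, at most $N_Q^N+6K$ in all:
\begin{enumerate}
\item[(i)] $u$ is orthogonal to the Neumann eigenfunctions of $Q$ with
eigenvalue at most $\kappa^2$;
\item[(ii)] $\int_0^\pi[u]\sin j\theta\,d\theta=0$ for $1\leq j\leq2K$;
\item[(iii)] $h$ has mean zero on every cell.
\end{enumerate}
The normal derivative of $p=Pu$ vanishes on $\partial Q$. On $\Sigma$ it
is a combination of products $\sin m\theta\cos n\theta$ with $m,n\leq K$,
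hence of the sines in (ii). Also $[h]=[u]$, and $h$ is orthogonal to
$\Delta p\in\mathcal P$. Green's formula on the two triangles therefore
gives
\[
 \int_{Q\setminus\Sigma}\nabla h\cdot\nabla p
 =-\int_Qh\,\Delta p\pm\int_\Sigma[u]\,\partial_np=0.
\]
Consequently
\[
 \|\nabla u\|^2-\kappa^2\|u\|^2
 =\bigl(\|\nabla p\|^2-\kappa^2\|p\|^2\bigr)
 +\bigl(\|\nabla h\|^2-\kappa^2\|h\|^2\bigr).
\]
By (i), the first bracket is positive unless $p=0$. By (iii) and
\eqref{eq:poincare}, the second is positive unless $h=0$, because
$K>C_T\kappa$. The min--max principle on $Q\setminus\Sigma$ yields the
second bound in \eqref{eq:triangle}.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1cm,y=.55cm,font=\small]
 \begin{scope}
  \clip (0,0)--(1,0)--(5,4)--(5,5)--(4,5)--(0,1)--cycle;
  \fill[black!10] (0,0) rectangle (5,5);
  \foreach \i in {1,...,4}
   {\draw[black!55] (\i,0)--(\i,5) (0,\i)--(5,\i);}
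 \end{scope}
 \draw[black!55] (1,0)--(5,4) (0,1)--(4,5);
 \draw (0,0) rectangle (5,5);
 \draw[very thick] (0,0)--(5,5);
 \node[right] at (5,5) {$\Sigma$};
\end{tikzpicture}
\caption{The band $B$ (shaded) and its cells, for $K=5$.}
\label{fig:band}
\end{figure}

\subsection{Sectors}
For $\nu\geq0$ and $r>0$, let
\[
 \Phi_\nu(r)=\int_0^r\Bigl(1-\frac{\nu^2}{\xi^2}\Bigr)_+^{1/2}\,d\xi.
\]
This vanishes for $r\leq\nu$ and equals
$\sqrt{r^2-\nu^2}-\nu\arccos(\nu/r)$ for $r>\nu$.

\begin{lemma}\label{lem:bessel}
For all $\nu\geq0$ and $n\geq1$, we have
$(n-\frac14)\pi\leq\Phi_\nu(j_{\nu,n})\leq n\pi$.
\end{lemma}

\begin{proof}
We work on $r>\nu$, with primes denoting derivatives in $\log r$. The
function $y=J_\nu(r)$ solves $y''+(r^2-\nu^2)y=0$. Put
$A=(r^2-\nu^2)^{-1/4}$, so that $\Phi_\nu'=A^{-2}$. For any $\gamma>0$,
the function $z=A\sin(\Phi_\nu-\gamma)$ solves
\[
 z''+\Bigl(r^2-\nu^2-\frac{A''}A\Bigr)z=0,\qquad
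 \frac{A''}A=\frac{r^2(r^2+4\nu^2)}{4(r^2-\nu^2)^2}>0.
\]
By Sturm's theorem, $J_\nu$ has a zero at which
$\gamma\leq\Phi_\nu\leq\gamma+\pi$.

Write $\varphi_0=0$ and $\varphi_n=\Phi_\nu(j_{\nu,n})$. Letting $\gamma$
decrease to $\varphi_n$, we get $\varphi_{n+1}\leq\varphi_n+\pi$. So the
sequence $\varphi_n-n\pi$ starts at $0$ and is nonincreasing. Its limit
is $-\pi/4$, by \eqref{eq:mcmahon} and the relation
$\Phi_\nu(r)=r-\nu\pi/2+o(1)$ as $r\to\infty$.
\end{proof}

\begin{lemma}\label{lem:sector}
Let $S$ be a sector of radius $1$ and aperture $\alpha\in(0,\pi]$. Impose
the Dirichlet condition on the arc, and either the Dirichlet or the
Neumann condition on both radii. Then $N_S=W_S+O(1+\kappa)$.
\end{lemma}

\begin{proof}
The eigenvalues are $j_{\nu,n}^2$ with $n\geq1$ and $\nu=m\pi/\alpha$,
where $m$ starts from $1$ or from $0$, respectively. By
Lemma~\ref{lem:bessel}, the number of $n$ with $j_{\nu,n}\leq\kappa$ lies
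between $\Phi_\nu(\kappa)/\pi-1$ and $\Phi_\nu(\kappa)/\pi+\frac14$. In
particular it is zero for $\nu\geq\kappa$. Since $\Phi_\nu(\kappa)$ is
nonincreasing in $\nu$ and $\Phi_0(\kappa)=\kappa$,
\[
 N_S(\kappa)=\frac1\pi\sum_m\Phi_{m\pi/\alpha}(\kappa)+O(1+\kappa)
 =\frac\alpha{\pi^2}\int_0^\infty\Phi_\nu(\kappa)\,d\nu+O(1+\kappa).
\]
By Fubini's theorem the integral is
$\int_0^\kappa\frac\pi4\xi\,d\xi=\pi\kappa^2/8$. The main term is thus
$\alpha\kappa^2/(8\pi)=W_S(\kappa)$.
\end{proof}

\section{Neighborhoods of graphs}\label{sec:graph}

Theorem~\ref{thm:graph} is invariant under dilation. We therefore put
$t=1/\varepsilon$ and work with the unit neighborhood
$\Omega=t\,\Omega_\varepsilon$ of $t\Gamma$. From now on, constants and
lower bounds on $t$ depend only on $\Gamma$.

\begin{lemma}[Decomposition]\label{lem:decomposition}
There are $\beta>0$ and a finite list of right triangles and sectors of
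radius $1$, independent of $t$, with the following property. For large
$t$, up to finitely many segments, $\Omega$ is the disjoint union of
translates of these pieces and of one rectangle $R_e$ for each edge $e$
of $\Gamma$, of width $2$ and length $t|e|-2\beta$. The walls of the
rectangles and the arcs of the sectors lie outside $\Omega$.
\end{lemma}

\begin{proof}
Let $\Pi_e$ be the open rectangle of width $2$ with midline $te$. For a
vertex $v$, let $S_v$ consist of the points $x$ with $|x-tv|<1$ and
$(x-tv)\cdot\omega<0$ for the direction $\omega$ of every edge leaving
$v$. It is empty or a sector of aperture at most $\pi$. All these sets
lie in $\Omega$. They cover $\Omega$ up to finitely many segments, as
one sees by taking a point of $t\Gamma$ nearest to a given $x\in\Omega$:
if it is interior to $te$, then $x\in\Pi_e$, and if it is $tv$, then
$(x-tv)\cdot\omega\leq0$ for every such $\omega$.

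Adjacent edges meet at positive angles. So we can choose $\beta$ such
that a point of an edge of $t\Gamma$, at distance at least $\beta$ from
both endpoints, is more than $2$ away from every adjacent edge. Take $t$
so large that, in $t\Gamma$, any two disjoint edges, and any vertex and
edge not containing it, are more than $2\beta+2$ apart. Then $S_v$ is
disjoint from every $\Pi_e$ and from the other sectors, and its arc is
at distance $1$ from $t\Gamma$.

Let $R_e$ be $\Pi_e$ with a piece of length $\beta$ removed at each end.
Its closure is more than $1$ away from all other edges. Hence $R_e$
meets no other $\Pi_f$, and its walls lie outside $\Omega$.

The pieces removed at $tv$ form a finite union of rectangles which, like
$S_v$, depends on $t$ only through a translation. These unions are
disjoint for different $v$. Cut each of them into triangles, and split
every triangle by the altitude on its longest side.
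\end{proof}

The lemma shows that $|\Omega|=O(t)$. It also shows that $H^1(\Omega)$
embeds compactly in $L^2(\Omega)$, since this is true on each piece.

\begin{proposition}\label{prop:count}
There are $c,C>0$ and $0<\tau\leq1$ such that, for large $t$ and all
$\kappa>0$,
\begin{align}
 N_\Omega^D(\kappa)&\leq W_\Omega(\kappa)-ct\min\{\kappa,\kappa^2\}
   +C(1+\kappa),\label{eq:dirichlet}\\
 N_\Omega^N(\kappa)&\geq W_\Omega(\kappa)+ct\kappa-C(1+\kappa),
   \label{eq:neumann}\\
 \lambda_1(\Omega)&\geq\tau^2.\label{eq:gap}
\end{align}
\end{proposition}

\begin{proof}
\smallskip
\noindent\emph{Step 1: bracketing.}
Give the pieces Dirichlet conditions on the walls and arcs, and Neumann
conditions on all other sides. Restriction embeds $H_0^1(\Omega)$ in the
direct sum of their form domains, so $N_\Omega^D$ is at most the sum of
their counting functions.

Next give them Neumann conditions on the walls, and Dirichlet conditions
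on all other sides and arcs. Since the walls lie outside $\Omega$,
extension by zero embeds the direct sum of these form domains in
$H^1(\Omega)$. So $N_\Omega^N$ is at least the sum of these counting
functions.

In both sums the Weyl terms add up to $W_\Omega$. By
Lemmas~\ref{lem:triangle} and~\ref{lem:sector}, the triangles and
sectors contribute an error $O(1+\kappa)$, independently of $t$. By
Lemma~\ref{lem:rectangle}, the rectangles contribute another such error,
together with
\[
 -\tfrac L2\,\delta_D(2\kappa/\pi)\quad\text{or}\quad
 \tfrac L2\,\delta_N(2\kappa/\pi),\qquad
 L=\sum_e(t|e|-2\beta),
\]
respectively. For large $t$ we have $L\geq\frac t2\sum_e|e|$, and
Lemma~\ref{lem:sums} gives \eqref{eq:dirichlet} and \eqref{eq:neumann}.

\smallskip
\noindent\emph{Step 2: the first Dirichlet eigenvalue.}
Fix a direction making a nonzero angle $\theta_e\leq\pi/2$ with each edge
$e$. The set $\Omega$ is covered by the infinite strips of width $2$
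centered on the lines through the edges. Every line in the chosen
direction therefore meets $\Omega$ in a set of length at most
$H=\sum_e2/\sin\theta_e$. The one-dimensional Poincar\'e inequality on
these lines gives $\|\nabla u\|\geq(\pi/H)\|u\|$ for
$u\in C_c^\infty(\Omega)$. Take $\tau=\min\{1,\pi/H\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Given $k\geq1$, define $\kappa$ by $W_\Omega(\kappa)=k$. We must show that
$\mu_k(\Omega)<\kappa^2<\lambda_k(\Omega)$ once $t$ exceeds a bound
independent of $k$.

If $\kappa<\tau$, then $\lambda_k>\kappa^2$ by \eqref{eq:gap}. If
$\kappa\geq\tau$, then \eqref{eq:dirichlet} gives
\[
 N_\Omega^D(\kappa)\leq k-(c\tau t-2C/\tau)\kappa<k
 \qquad\text{for }t>2C/(c\tau^2),
\]
and again $\lambda_k>\kappa^2$.

For the Neumann inequality, $k\geq1$ and $|\Omega|=O(t)$ imply
$\kappa\geq c_1t^{-1/2}$ for some constant $c_1>0$. Hence, for large $t$,
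\[
 ct\kappa-C(1+\kappa)\geq(ct-C)\,c_1t^{-1/2}-C>0.
\]
The right side of \eqref{eq:neumann} thus exceeds $k$ at $\kappa$, and by
continuity also at some $\kappa'<\kappa$. It follows that
$N_\Omega^N(\kappa')\geq k+1$, that is, $\mu_k\leq(\kappa')^2<\kappa^2$.
\end{proof}

\end{document}
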